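# Exact Swampland Conditions for Higher Derivative Couplings at Finite AdS Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We constrain the quartic couplings of a weakly coupled scalar in AdS$_{d+1}$, $d\ge3$, without taking the radius or the gap to be large. The dispersion relation of the dual CFT gives necessary and sufficient conditions on the couplings of $\phi^2\Box^k\phi^2$ with even $k$: the allowed values are exactly those generated by exchanging scalars above the gap. This yields optimal monotonicity and log-convexity conditions at every gap. For odd $k$ we obtain two-sided bounds, of which the upper one is optimal. We also bound all other quartic higher derivative couplings, with explicit constants at every order. The argument rests on two exact expansions of Mack polynomials. One of them proves the positivity observed by Penedones, Silva and Zhiboedov, and strengthens it to partial wave positivity.

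## 1 Introduction

Causality and unitarity restrict which effective field theories (EFTs) have a UV completion [1]. In anti-de Sitter (AdS) space these restrictions can be derived from the dual CFT [2,3]. Consider

$$
S=\frac12\int d^{d+1}x\sqrt{-g}\Big(-(\nabla\phi)^2-m_\phi^2\phi^2+\sum_{k\ge2}\mu_k\,\phi^2\Box^k\phi^2+\cdots\Big). \tag{1.1}
$$

Kundu [4] derived positivity, monotonicity and log-convexity conditions on the $\mu_k$ with even $k$. They are necessary conditions, valid at leading order in large radius. They contain factors $n_k$ with no flat space counterpart, and they leave odd $k$ essentially free.

Caron-Huot, Mazáč, Rastelli and Simmons-Duffin [5] went considerably further. They lifted the two-sided flat space bounds [6,7] to AdS and included gravity, working in an expansion at large twist gap $\Delta_{\rm gap}$. In AdS$_2$, where there is no spin, Knop and Mazáč [8] found finite radius bounds saturated by a single exchanged state. Two-sided bounds on Mellin amplitudes have also been obtained from crossing symmetric dispersion relations [9,10]. For $d\ge3$ we know of no earlier determination of the allowed couplings at finite gap.

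We determine them here for even $k$. Set $R_{\rm AdS}=1$, let $\phi$ have dimension $\Delta_\phi>d/4$, and take any $\Delta_{\rm gap}>2\Delta_\phi$. Define

$$
\omega=2\Delta_\phi-\tfrac d2,\qquad M^2=(\Delta_{\rm gap}-2\Delta_\phi)(\Delta_{\rm gap}+2\Delta_\phi-d). \tag{1.2}
$$

With the definitions and axioms of section 2, and without gravity, we prove the following.

- **Complete solution for even $k$.** A sequence $\mu_2,\mu_4,\dots$ is allowed if and only if, for some positive measure $\rho$,
$$
\mu_k=\int_{\Delta\ge\Delta_{\rm gap}}\!d\rho(\Delta)\,\Sigma_k(\Delta),\qquad 
\Sigma_k(\Delta)=\frac1{4^k(\omega)_k}\sum_{m\ge0}\frac{W_m(\Delta)}{\big(m+\frac{\Delta-\Delta_\phi}2\big)^{k+1}}, \tag{1.3}
$$
where
$$
W_m(\Delta)=\frac{\Gamma(\frac\Delta2-\Delta_\phi+m+1)^2}{m!\,\Gamma(\Delta-\frac d2+m+1)}. \tag{1.4}
$$

- **Optimal monotonicity and log-convexity.** If $\mu_2\ne0$, the equation $\mu_{k+2}/\mu_k=\Sigma_{k+2}(\Delta_k)/\Sigma_k(\Delta_k)$ has a unique solution $\Delta_k$, and
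$$
\Delta_2\ge\Delta_4\ge\Delta_6\ge\cdots\ge\Delta_{\rm gap}. \tag{1.5}
$$
In particular $0<\mu_{k+2}\le\mu_k/M^4$, with no correction terms.

- **Odd $k$.** These couplings obey the two-sided bounds of section 4.4. The largest value of $\mu_k/\mu_{k-1}$ is attained by one scalar at the gap.

- **All interactions.** If $\Delta_{\rm gap}\ge7\Delta_\phi$, every quartic coupling $g_{p,q}$ with $2k=4p+6q\ge4$ derivatives satisfies
$$
|g_{p,q}|\le 3\cdot6^p\,400^q\,\frac{\mu_2}{M^{2k-4}}. \tag{1.6}
$$

The obstacle at finite gap is that the residues of the Mellin amplitude are Mack polynomials rather than Gegenbauer polynomials. Positivity of Mack polynomials and their derivatives was observed in [11], checked numerically in [9], and treated at descendant level zero in [12] (see also [13]). Both [11] and [9] ask for a general proof. We give one, and we show that in the forward limit every spinning operator acts as a positive sum of scalars. Our use of crossing to control large spins follows the flat space null constraints of [6,7].

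Section 2 fixes the setup. Section 3 presents the results on Mack polynomials and the resulting sum rules. Section 4 derives the bounds. Section 5 discusses the flat space limit and gravity, and section 6 lists the limitations. The two expansions are proved in the appendices.

## 2 Scalar EFT at Finite Radius

### 2.1 Couplings

We write the connected correlator as [14,15]

$$
\langle\phi\phi\phi\phi\rangle_{\rm conn}=\int[d\gamma]\;\mathcal M(s,t)\prod_{i<j}\Gamma(\gamma_{ij})\,x_{ij}^{-2\gamma_{ij}},\qquad (s,t,u)=-(\gamma_{12},\gamma_{13},\gamma_{14}),
$$

so that $s+t+u=-\Delta_\phi$. Contact interactions correspond to symmetric polynomials in $s,t,u$. We define the couplings by

$$
\mathcal M=\sum_{p,q\ge0}\hat g_{p,q}X^pY^q,\qquad X=\tfrac14\Delta_\phi^2-(st+tu+us),\qquad Y=stu, \tag{2.1}
$$

with $\hat g_{p,q}=4^k(\omega)_k\,g_{p,q}$ and $k=2p+3q$. A hat will always denote this rescaling.

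By the flat space formula of [15], $g_{p,q}$ multiplies the vertex with flat amplitude $(-st-tu-us)^p(stu)^q$, up to one common positive factor. The vertex $\phi^2\Box^k\phi^2$ has flat amplitude proportional to $s^k+t^k+u^k$, so we set

$$
\mu_{2p}=\tfrac12\,g_{p,0},\qquad \mu_{2p+3}=\frac{g_{p,1}}{2p+3}. \tag{2.2}
$$

The couplings with $q\ge2$ account for the dots in (1.1). At finite radius any vertex can be redefined by curvature terms with fewer derivatives, and (2.1) fixes this freedom.

### 2.2 CFT Axioms

A primary of twist $\tau$ and spin $J$ produces poles labelled by $m=0,1,\dots$. For each pole we write

$$
N=\tfrac\tau2+m,\qquad \sigma=N-\Delta_\phi,\qquad w=N-\tfrac12\Delta_\phi .
$$

The pole is $R(t)/(\sigma-s)$, where [14,16]

$$
R(t)=c_{\mathcal O}\,\Gamma(\sigma+1)^2f_N(t),\qquad f_N(t)=\frac{Q_{J,m}(t)}{m!\,\Gamma(\tau+J-\frac d2+m+1)}. \tag{2.3}
$$

Here $Q_{J,m}=t^J+\cdots$ is the Mack polynomial. The constant $c_{\mathcal O}$ is a positive multiple of the squared OPE coefficient times $\sin^2\pi(\tau/2-\Delta_\phi)$.

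We take $\phi$ to be the only light field, with a $\mathbb Z_2$ symmetry. As in [4,5] we neglect its loops. We call a set of couplings *allowed* if it comes from an amplitude with these properties:

1. **Crossing and gap.** $\mathcal M$ is symmetric in $s,t,u$, and holomorphic when their real parts are below $\Delta_{\rm gap}/2-\Delta_\phi$.
2. **Unitarity.** The poles come from unitary primaries with even $J$, $\tau\ge\Delta_{\rm gap}$ and $c_{\mathcal O}\ge0$.
3. **Regge boundedness.** For $t$ in some real interval $(-t_*,0)$,
$$
\mathcal M(s,t)=\mathcal M\big|_{s=u}+\sum_{\mathcal O,m}R(t)\Big[\frac1{\sigma-s}+\frac1{\sigma-u}-\frac2{w+t/2}\Big]. \tag{2.4}
$$

Equation (2.4) is the twice subtracted CFT dispersion relation of [11,12,17], whose position space form underlies [5]. We allow the sum over $\mathcal O$ to include a continuum. Every pole satisfies

$$
0<\sigma<w<N\le\eta\,\sigma,\qquad \eta\equiv\frac{\Delta_{\rm gap}}{\Delta_{\rm gap}-2\Delta_\phi}. \tag{2.5}
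$$

## 3 Positivity of Mack Polynomials

We write $(x)_n$ and $x^{\underline n}$ for rising and falling factorials, and $[x^n]$ for a Taylor coefficient. Let $\nu=\frac{d-2}2$ and $\lambda=\frac{d-3}2$. For a given primary put

$$
\alpha=\tfrac\tau2,\quad \beta=\tfrac d2-\alpha-J,\quad \epsilon=\alpha-\nu,\quad A=\alpha+J-1,\quad B=A-\epsilon,\quad y=A+\epsilon .
$$

For $J>0$ the unitarity bound is $\epsilon\ge0$. For $J=0$ we have $Q_{0,m}=1$.

The Casimir equation for the conformal block reads [16]

$$
\big[H_N-J(2N+J-1)+2(N-\alpha)(N-\beta)\big]f_N(t)=f_{N-1}(t)+f_{N-1}(t+1), \tag{3.1}
$$

where $f_{\alpha-1}=0$ and

$$
H_Nf=t^2[f(t-1)-f(t)]+(N+t)^2[f(t+1)-f(t)].
$$

On polynomials of degree at most $J$, the operator on the left of (3.1) is triangular. Its diagonal entry in degree $\ell$ is

$$
\ell(\ell+2N-1)-J(J+\tau-1)+2m(m+\tau-\tfrac d2).
$$

For generic $\tau$ this vanishes only at $(\ell,m)=(J,0)$. A formula for $Q_{J,m}$ is therefore proved once we check (3.1) and the leading coefficient. Special values of $\tau$ follow by continuity.

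### 3.1 Reduction to Scalars

In appendix A we prove

$$
f_N(t)=J!\sum_{i+j+q=J}\binom tq\frac{C_{ij}}{\Gamma(N-\alpha-i+1)\,\Gamma(N-\beta-j+1)}, \tag{3.2}
$$

$$
C_{ij}=\frac{(\epsilon)_i^2}{i!\,(2\epsilon)_i}\;\frac{(A^{\underline j})^2}{j!\,(2A)^{\underline j}}\;\frac{y+i-j}{(y-j)_{i+j+1}}\;\frac{B^{\underline{i+j}}}{B^{\underline i}B^{\underline j}}. \tag{3.3}
$$

At $\epsilon=0$ the first factor means $\delta_{i0}$. For a unitary primary with $\tau>d/2$ every factor is nonnegative, since $y-j\ge\tau-d/2$. This covers all operators above the gap.

At $t=0$ only $q=0$ survives, and then $\beta+j=\frac d2-(\alpha+i)$. Hence

$$
\boxed{\,f_N^{(\tau,J)}(0)=J!\sum_{i=0}^JC_{i,J-i}\;f_N^{(\tau+2i,\,0)},\qquad C_{i,J-i}\ge0.\,} \tag{3.4}
$$

A spin $J$ primary thus acts as $J+1$ scalars, none of dimension below its twist. Other finite sum formulas are known for Mack polynomials and for this limit of the blocks [18,19,20]. What we need from (3.4) is its positivity and its preservation of the gap.

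### 3.2 Partial Wave Positivity

Let $P_\ell$ be the Gegenbauer polynomial of index $\lambda$, normalized by $P_\ell(1)=1$. Take any unitary primary, any $m$, and any $\bar N>0$ with $\bar N^2\ge N(N-d+2)$. In appendix B we prove

$$
\boxed{\,Q_{J,m}(t)=\sum_{\ell=J,J-2,\dots}a_\ell\,P_\ell\Big(\frac{2t+N}{\bar N}\Big),\qquad a_\ell\ge0.\,} \tag{3.5}
$$

All derivatives of $P_\ell$ are nonnegative on $[1,\infty)$. Choosing $\bar N=N-\nu$, with $N=\nu$ reached by continuity, gives

$$
\partial_t^nQ_{J,m}(t)\ge0\qquad\text{for all }n\ge0\text{ and }t\ge-\tfrac{d-2}4. \tag{3.6}
$$

This is the positivity property mentioned in the introduction.

The statement (3.5) is sharp. For the stress tensor, (3.2) gives

$$
4Q_{2,m}=(2t+N)^2-\frac{N(N-d+2)}{d-1}.
$$

So the condition on $\bar N$ is necessary, and no index larger than $\lambda$ works with $\bar N=N$ for all $m$. The partial waves are those of $d$ spacetime dimensions, one fewer than the bulk.

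### 3.3 Sum Rules

We first extend (2.4) to a complex neighborhood of $t=0$, following Martin [21]. The coefficient of $(s-u)^2$ in (2.4) is proportional to

$$
G(t)=\sum R(t)\,(w+t/2)^{-3}.
$$

By axiom 1, $G$ is holomorphic in some disc $|t|<2\delta$. Take $\delta$ small, set $t_0=-\delta/2$, and let $w_g=(\Delta_{\rm gap}-\Delta_\phi)/2$.

Multiply $G$ by $(w_g+t_0-t/2)^{-3}$. Every summand now has nonnegative Taylor coefficients at $t_0$. This follows from (3.6) and the fact that $[(a+x)(b-x)]^{-1}$ has nonnegative coefficients for $a\ge b>0$. We may therefore rearrange the sum into a power series on $t_0\le t<0$. That series is the Taylor series of a holomorphic function, so it converges for $|t-t_0|\le\delta$. Thus (2.4) converges absolutely and locally uniformly near $t=0$, and can be differentiated term by term.

By (3.5) with $\bar N=N$, each residue is $R(t)=\sum_Lr_LP_{2L}(1+2t/N)$ with $r_L\ge0$. We define the positive sum

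$$
\langle F\rangle=\sum_{\mathcal O,m,L}r_L\,F(N,L).
$$

With $V=t(t+N)$, the hypergeometric series for $P_{2L}$ is

$$
P_{2L}\Big(1+\frac{2t}N\Big)=\sum_ib_i(L)\frac{V^i}{N^{2i}},\qquad b_i(L)=4^i\binom Li\frac{(L+\lambda)_i}{(\nu)_i}\le\frac{(4L)^{2i}}{(2i)!}. \tag{3.7}
$$

The inequality holds because $b_i$ is largest at $\lambda=0$.

To extract the couplings, use $(X,t)$ as coordinates. Then

$$
Y=t\big[(t+\tfrac12\Delta_\phi)^2-X\big],\qquad \frac1{\sigma-s}+\frac1{\sigma-u}=\frac{2w+t}{w^2+V-X}.
$$

Take a circle in $X$ with $\Delta_\phi^2/4<|X|<w_g^2$ and a small circle around $t=0$. Cauchy's formula gives

$$
\hat g_{p,q}=\oint\frac{dt}{2\pi i}\oint\frac{dX}{2\pi i}\,\frac{\partial_tY}{X^{p+1}Y^{q+1}}\,\mathcal M .
$$

For $p+q\ge1$, terms of (2.4) independent of $X$ integrate to zero. Each remaining term is given by its pole at $X=w^2+V$. There $Y=-\sigma V$ and $\partial_tY=-(\sigma-t)(N+2t)$. Since $(2w+t)(\sigma-t)=2w\sigma-V$, we find

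$$
\hat g_{p,q}=(-1)^q\Big\langle[V^q]\;\frac{2w\sigma-V}{\sigma^{q+1}(w^2+V)^{p+1}}\sum_ib_i\frac{V^i}{N^{2i}}\Big\rangle . \tag{3.8}
$$

In particular,

$$
\hat\mu_k=\big\langle w^{-k-1}\big\rangle\qquad(k\text{ even}), \tag{3.9}
$$

$$
k\hat\mu_k=\Big\langle\frac1{w^k}\Big(\frac{k-1}\sigma+\frac w{\sigma^2}\Big)-\frac{2b_1}{\sigma N^2w^{k-2}}\Big\rangle\qquad(k\text{ odd}). \tag{3.10}
$$

If $\mu_2=0$, all higher derivative couplings vanish. From now on $\mu_2>0$.

## 4 Constraining the EFT at Finite Gap

### 4.1 The Allowed Region for Even $k$

If $F$ does not depend on $L$, then $\langle F\rangle=\sum R(0)F(N)$. By (3.4) there is a positive measure $\rho$, independent of $F$, such that

$$
\langle F\rangle=\int_{\Delta\ge\Delta_{\rm gap}}d\rho(\Delta)\sum_mW_m(\Delta)\,F(\tfrac\Delta2+m). \tag{4.1}
$$

Together with (3.9), this proves that (1.3) is necessary.

Conversely, take any positive $\rho$ with finite $\mu_2$, and set

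$$
\mathcal M=\int d\rho(\Delta)\sum_mW_m(\Delta)\sum_{x=s,t,u}\frac{x^2}{\sigma^2(\sigma-x)},\qquad \sigma=\tfrac\Delta2+m-\Delta_\phi. \tag{4.2}
$$

This converges, obeys axioms 1–3, and has the couplings (1.3). Up to a $\phi^4$ term, it is the tree amplitude for exchanging scalars coupled to $\phi^2$. So (1.3) is also sufficient.

Equation (4.1) fixes the whole function $\mathcal M(s,0)$ up to a constant. The reduction to scalar exchange therefore does not depend on our choice of basis (2.1).

### 4.2 Scale Suppression

For a scalar of dimension $\Delta$, let $\Lambda=\frac14(\Delta-2\Delta_\phi)(\Delta+2\Delta_\phi-d)\ge M^2/4$. From (1.4),

$$
\sigma^2\,W_{m-1}=[\sigma(\sigma+\omega)-\Lambda]\,W_m,\qquad W_{-1}=0. \tag{4.3}
$$

Let $F$ be a product of $k+1\ge3$ factors, each equal to $1/\sigma$ or $1/w$, viewed as a function of $\sigma$. Multiply (4.3) by $F/\sigma$ and sum over $m$. The sums converge because $W_m\sim m^{-\omega}$, and we get

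$$
\Lambda\sum_mW_m\frac F\sigma=\sum_mW_m\big[(\sigma+\omega)F(\sigma)-(\sigma+1)F(\sigma+1)\big]. \tag{4.4}
$$

Bernoulli's inequality gives $(\sigma+1)F(\sigma+1)\ge(\sigma-k)F(\sigma)$. Using (4.1),

$$
\langle F/\sigma\rangle\le\frac{4(\omega+k)}{M^2}\,\langle F\rangle. \tag{4.5}
$$

Each power of $1/\sigma$ thus costs $1/M^2$, although the poles begin at $\sigma\sim M$. Applying (4.5) twice to (3.9), and using $w>\sigma$,

$$
\boxed{\,0<\mu_{k+2}\le\frac{\mu_k}{M^4}\qquad\text{for even }k\ge2.\,} \tag{4.6}
$$

### 4.3 Optimal Monotonicity and Log-Convexity

We first show that

$$
\det\big[\Sigma_{k_i}(\Delta^{(j)})\big]_{i,j=1}^n\ne0 \tag{4.7}
$$

for distinct even $k_i\ge2$ and distinct $\Delta^{(j)}>2\Delta_\phi$.

Let $K_\Delta(\theta)=\sum_mW_me^{-\sigma\theta}$, which is positive for $\theta>0$. Equation (4.3) says that

$$
\mathcal LK_\Delta=\Lambda K_\Delta,\qquad \mathcal L=\partial_\theta^2-\omega\partial_\theta-e^{-\theta}(1-\partial_\theta)^2 .
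$$

We claim that a nontrivial combination $F$ of $n$ distinct functions $K_1,\dots,K_n$ has at most $n-1$ zeros. With $\varpi=e^{-\omega\theta}(1-e^{-\theta})^{2-\omega}$,

$$
\big[\varpi K_1^2\,(F/K_1)'\big]'=\frac{\varpi K_1}{1-e^{-\theta}}\,(\mathcal L-\Lambda_1)F .
$$

Suppose $F$ has $n$ zeros. The bracket then has $n-1$ zeros, and it also vanishes at infinity. By Rolle's theorem $(\mathcal L-\Lambda_1)F$ has $n-1$ zeros. It is a combination of $K_2,\dots,K_n$, so it is trivial by induction. Then $F\propto K_1$, which has no zeros. This proves the claim.

It follows that $\det[K_j(\theta_l)]$ has a fixed sign for ordered $\theta_l$. So does $\det[\theta_l^{k_i}]$, by Descartes' rule of signs. Moreover,

$$
4^k(\omega)_k\,k!\;\Sigma_k(\Delta)=\int_0^\infty d\theta\;\theta^ke^{-\Delta_\phi\theta/2}K_\Delta(\theta).
$$

The Cauchy–Binet formula writes (4.7) as an integral of the product of these two determinants against a positive weight. Hence it is nonzero.

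Now let $r_k=\Sigma_{k+2}/\Sigma_k$. It is continuous, and injective by (4.7) with $n=2$. It tends to zero at large $\Delta$ by (4.6), so it is strictly decreasing. The ratio $\mu_{k+2}/\mu_k$ is a weighted average of $r_k$. Therefore $\Delta_k$ exists, is unique, and is at least $\Delta_{\rm gap}$.

Next write $\Sigma_{k+4}/\Sigma_k=\Psi(r_k)$. By (4.7) with $n=3$, no three points on the graph of $\Psi$ are collinear, so $\Psi$ is strictly convex or strictly concave. Since $\Psi(0^+)=0$ and $\Psi(x)/x=r_{k+2}$ increases with $x$, it is convex. Jensen's inequality gives

$$
\boxed{\,\frac{\mu_{k+2}}{\mu_k}=r_k(\Delta_k)\le r_k(\Delta_{\rm gap}),\qquad \frac{\mu_{k+4}}{\mu_{k+2}}\ge r_{k+2}(\Delta_k).\,} \tag{4.8}
$$

This is (1.5). A scalar at the gap saturates the first inequality, and any single scalar saturates the second.

### 4.4 Odd Couplings

#### Upper bound

The term with $b_1$ in (3.10) is nonpositive, and it vanishes for scalars. Dropping it and using (4.1), the ratio $k\hat\mu_k/\hat\mu_{k-1}$ is at most its supremum over single scalars.

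For one scalar, this ratio is the mean of the decreasing function $(k-1)/\sigma+w/\sigma^2$ with weights $W_mw^{-k}$. The ratio of consecutive weights is

$$
\frac{(\sigma+1)^2}{(m+1)(m+1+\Delta-\frac d2)}\Big(\frac w{w+1}\Big)^k,
$$

which increases with $\Delta$ at fixed $m$. Raising $\Delta$ thus moves weight to larger $m$, and it also lowers the function at each $m$. The optimal bound is therefore the value for one scalar at $\Delta_{\rm gap}$.

A closed form follows from (4.5) and $w/\sigma\le(1+\eta)/2$:

$$
\boxed{\,\mu_k\le\Big(1+\frac{\eta-1}{2k}\Big)\frac{\mu_{k-1}}{M^2}\qquad\text{for odd }k\ge3.\,} \tag{4.9}
$$

#### Control of large spins

For any integer $k\ge4$, crossing equates the coefficients of $s\,t^{k-1}$ and $s^{k-1}t$ in (2.4):

$$
\Big\langle[t^{k-1}]\,P_{2L}\Big(\frac1{\sigma^2}-\frac1{(N+t)^2}\Big)\Big\rangle=\Big\langle[t]\,P_{2L}\Big(\frac1{\sigma^k}-\frac{(-1)^k}{(N+t)^k}\Big)\Big\rangle .
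$$

Here $P_{2L}$ stands for the polynomial (3.7). Its Taylor coefficients are nonnegative, so replacing $\sigma^{-2}$ by $N^{-2}$ can only lower the left side.

After this replacement the $b_0$ terms cancel between the two sides. The $b_1$ terms cancel except for the one containing $\sigma^{-k}$. With $\xi=t/N$, each $i\ge2$ contributes to the left side

$$
N^{-k-1}\,b_i\,[\xi^{k-1}]\,\xi^{i+1}(2+\xi)(1+\xi)^{i-2}\ge0 .
$$

Keeping only $i=k-2$, we obtain

$$
2\langle b_{k-2}N^{-k-1}\rangle\le\langle b_1N^{-1}\sigma^{-k}\rangle\le\eta^k\langle b_1N^{-k-1}\rangle. \tag{4.10}
$$

Choose an integer $L_*\ge k-2$ with $b_{k-2}(L_*)\ge\eta^kb_1(L_*)$. One exists at every gap. If $\eta\le\sqrt2$ we may take $L_*=k-1$, because then $b_{k-2}/b_1\ge4^{k-3}\ge\eta^k$.

Each $b_i$ is nondecreasing in $L$. For $i\le k-2$, so is $b_{k-2}/b_i$ on $L\ge L_*$. Hence, for all $L$,

$$
\frac{b_i(L)}{b_i(L_*)}\le1+\frac{b_{k-2}(L)}{b_{k-2}(L_*)}.
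$$

Inserting the case $i=1$ into (4.10) gives $\langle b_{k-2}N^{-k-1}\rangle\le b_{k-2}(L_*)\langle N^{-k-1}\rangle$. Therefore

$$
\langle b_iN^{-k-1}\rangle\le2\,b_i(L_*)\,\langle N^{-k-1}\rangle,\qquad 0\le i\le k-2. \tag{4.11}
$$

#### Lower bounds

Keep only the negative term of (3.10), and use (2.5), (4.11), (4.5) and $b_1(L)\le8L^2$. This gives

$$
\boxed{\,\mu_k\ge-\frac{32L_*^2\,\eta^{k-1}}k\;\frac{\mu_{k-1}}{M^2}\qquad\text{for odd }k\ge5.\,} \tag{4.12}
$$

For $\mu_3$ we use (4.10) at $k=4$. Since $2b_2=b_1(\nu b_1-4\nu-2)/(\nu+1)$, it reads

$$
\langle b_1^2N^{-5}\rangle\le\kappa\,\langle b_1N^{-5}\rangle,\qquad \kappa=\frac{4(d-1)+d\,\eta^4}{d-2}.
$$

Cauchy–Schwarz then gives $\langle b_1^2N^{-5}\rangle\le\kappa^2\hat\mu_4$. A second application gives

$$
\Big\langle\frac{b_1}{\sigma N^2w}\Big\rangle^2\le\Big\langle\frac{b_1^2}{N^5}\Big\rangle\Big\langle\frac N{\sigma^2w^2}\Big\rangle\le\kappa^2\eta^2\,\hat\mu_4\hat\mu_2 .
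$$

Hence

$$
\boxed{\,\mu_3\ge-\frac{2\eta\kappa}3\sqrt{\frac{\omega+3}{\omega+2}}\,\sqrt{\mu_2\mu_4}\ \ge-\frac{2\eta\kappa}3\sqrt{\frac{\omega+3}{\omega+2}}\;\frac{\mu_2}{M^2}.\,} \tag{4.13}
$$

### 4.5 The Remaining Interactions

Let $\Delta_{\rm gap}\ge7\Delta_\phi$ and $k\ge4$. Then $N/\sigma\le7/5<\sqrt2$ and $N/w\le7/6$. Put $V=N^2v$ in (3.8), bound the coefficients of the rational factor in absolute value, and apply (4.11) and (3.7) with $L_*=k-1$:

$$
|\hat g_{p,q}|\le4\Big(\frac75\Big)^q\Big(\frac76\Big)^{2p+1}\langle N^{-k-1}\rangle\;[v^q]\,\frac{\cosh(4k\sqrt v)}{(1-\frac{49}{36}v)^{p+2}} .
$$

The last function has nonnegative coefficients, so its $q$-th coefficient is at most $36^q$ times its value at $v=1/36$. Iterating (4.5) gives

$$
\langle N^{-k-1}\rangle\le4^k(\omega)_k\,\frac{\mu_2}{M^{2k-4}}.
$$

Using $\cosh(2k/3)\le0.51\,e^{2k/3}$, we find

$$
|g_{p,q}|\le2.6\,(5.4)^p(373)^q\,\frac{\mu_2}{M^{2k-4}} .
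$$

This proves (1.6) for $k\ge4$. The case $k=2$ is trivial, and $k=3$ follows from (4.9) and (4.13). For smaller gaps the same steps give explicit bounds with a larger $L_*$.

As a consequence, the flat amplitude built from the $g_{p,q}$ has a convergent derivative expansion for $|s|,|t|,|u|\le M^2/8$, uniformly in $d$, $\Delta_\phi$ and $\Delta_{\rm gap}\ge7\Delta_\phi$.

## 5 Flat Space Limit & Gravity

At fixed $k$ and $\Delta_\phi$, the bracket in (4.4) equals $(\omega+k)F+O(F/\sigma)$. It follows that $r_k(\Delta)=(4\Lambda)^{-2}[1+O(\Delta^{-2})]$. So the closed form (4.6) is optimal up to relative order $\Delta_{\rm gap}^{-2}$, and (4.8) gives

$$
\frac{\mu_{k+2}^2}{\mu_k\,\mu_{k+4}}\le1+O(\Delta_{\rm gap}^{-2}). \tag{5.1}
$$

This is the flat space condition, as expected from [5], and it includes massless fields. For comparison, the bound of [4] for $k=2$, $d=3$ and $m_\phi=0$ is about $2.66$.

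The monotonicity condition of [4] is $\mu_{k+2}/\mu_k\le(n_k/n_{k+2})M^{-4}$, where $n_k/n_{k+2}\sim k^{-4}$ at fixed $\Delta_\phi$. It cannot hold for all $k$ with a $k$-independent cutoff comparable to the gap. A single heavy scalar, for which $\mu_{k+2}/\mu_k\to M^{-4}$, is a counterexample. Equation (4.6) replaces it.

With gravity, one first subtracts the graviton exchange diagrams. Suppose the remainder obeys axioms 1–3 with one further subtraction, proportional to $(s-u)^2$. This corresponds to the forward sum rules of spin $k\ge4$ used in [4,5]. The argument of section 3.3 then gives (3.8) for $p+q\ge2$. Under this assumption, the necessity of (1.3) and the conditions (4.6) and (4.8) hold unchanged for even $k\ge4$. The upper bound (4.9) holds for odd $k\ge5$.

## 6 Conclusions & Comments

At any finite gap, the even couplings of the EFT (1.1) cannot distinguish a general completion from one containing only scalars. This determines their allowed region. Partial wave positivity of the Mellin amplitude then bounds every other quartic higher derivative coupling.

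The results have three limitations.

- Sufficiency refers to axioms 1–3 for one correlator at tree level. We do not construct a nonperturbative CFT.
- The lower bounds for odd $k$ and the constants in (1.6) are not optimal. For $d=3$ and large gap, (4.13) gives $M^2\mu_3/\mu_2\ge-\frac{22}3\sqrt{(\omega+3)/(\omega+2)}$, while the asymptotic bound of [5,7] is about $-3.45$. Here the gain is validity at finite gap and at all orders.
- We have not improved the bound of [5] on $\mu_2$ in the presence of gravity.

## Appendix A: Proof of the Double Sum Formula

Write $f_N=\sum_qF_q(N)\binom tq$. A direct computation gives

$$
H_N\binom tq=q(2N+q-1)\binom tq+(N+q-1)^2\binom t{q-1}. \tag{A.1}
$$

So (3.1) is equivalent to

$$
\begin{aligned}
&\big[J(2N+J-1)-q(2N+q-1)-2(N-\alpha)(N-\beta)\big]F_q(N)+2F_q(N-1)\\
&\qquad=(N+q)^2F_{q+1}(N)-F_{q+1}(N-1).
\end{aligned} \tag{A.2}
$$

Let $S_{ij}=1/[\Gamma(N-\alpha-i+1)\Gamma(N-\beta-j+1)]$. Then

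$$
S_{i+1,j}=(N-\alpha-i)S_{ij},\qquad S_{i,j+1}=(N-\beta-j)S_{ij},\qquad S_{ij}(N-1)=S_{i+1,j+1}(N).
$$

Define $\mathsf x=j(2A+1-j)$, $\mathsf y=i(2\epsilon+i-1)$ and $\mathsf z=y(B+1)$. For $i+j=J-q$, the left side of (A.2) maps $S_{ij}$ to $(\mathsf x-\mathsf y)S_{ij}$. For $i+j=J-q-1$, the right side maps $S_{ij}$ to

$$
\frac{(A-j)^2S_{i,j+1}-(\epsilon+i)^2S_{i+1,j}}{y+i-j}.
$$

It therefore suffices to show

$$
(\mathsf x-\mathsf y)\,C_{ij}=\frac{(A-j+1)^2}{y+i-j+1}\,C_{i,j-1}-\frac{(\epsilon+i-1)^2}{y+i-j-1}\,C_{i-1,j},
$$

where $C$ vanishes at negative indices. By (3.3), the right side divided by $C_{ij}$ is

$$
\frac{\mathsf x\,(y-j)(B+1-j)-\mathsf y\,(y+i)(B+1-i)}{(y+i-j)(B+1-i-j)}=\frac{\mathsf x(\mathsf z-\mathsf x)-\mathsf y(\mathsf z-\mathsf y)}{\mathsf z-\mathsf x-\mathsf y}=\mathsf x-\mathsf y .
$$

Finally, (3.2) vanishes at $m=-1$, and $C_{00}=1$ gives the correct leading coefficient. ∎

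## Appendix B: Proof of Partial Wave Positivity

Let $J>0$, and let $C_\ell(z)$ be the standard Gegenbauer polynomial of index $\lambda>0$. The case $d=3$ follows by dividing by $\lambda$ and letting $\lambda\to0$. Define a linear map from polynomials in $z$ to polynomials in $t$ by

$$
\mathsf B_N:\ \Big(\frac{1-z}2\Big)^q\mapsto\frac{(-t)_q}{(N)_q}.
$$

We first expand $Q_{J,m}$ positively in the continuous Hahn polynomials $\mathsf B_NC_\ell$. We then expand those positively in Gegenbauer polynomials.

### B.1 Expansion in Hahn Polynomials

Put $n=N-\nu=m+\epsilon$ and

$$
\varphi_j=\prod_{i=0}^{j-1}\big[n^2-(\epsilon+i)^2\big]=m^{\underline j}\,(m+2\epsilon)_j\ge0 .
$$

We claim that, up to a positive factor independent of $m$,

$$
Q_{J,m}=\sum_{\ell=J-2r\ge0}2(\ell+\lambda)(N)_\ell\,u_\ell(n)\;\mathsf B_NC_\ell,\qquad u_\ell=\sum_{j=0}^rU_{r,j}\,\varphi_j, \tag{B.1}
$$

$$
U_{r,j}=\frac{(\epsilon)_r\,(B+\frac12)^{\underline r}\,(2r)!}{r!\,(A-\frac12)^{\underline r}}\cdot\frac{A^{\underline{2r-j}}}{4^j\,j!\,(2r-2j)!\,(\epsilon+\frac12)_j\,B^{\underline j}}\ \ge0. \tag{B.2}
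$$

The leading coefficient in $t$ of (B.1) is positive and independent of $N$. It remains to check (3.1).

Acting on powers of $1-z$ and using (A.1), one finds

$$
H_N\mathsf B_N=\mathsf B_N\big[(z^2-1)\partial_z^2+2Nz\partial_z\big],
$$

$$
(\mathsf B_{N-1}\Pi)(t)+(\mathsf B_{N-1}\Pi)(t+1)=\frac2{N-1}\,\mathsf B_N(N-1+z\partial_z)\Pi .
$$

Let $\chi=(N-\alpha)(N-\beta)=(n-\epsilon)(n+A)$. For $Q_{J,m}=\mathsf B_N\Pi_N$, equation (3.1) becomes

$$
\big[(z^2-1)\partial_z^2+2Nz\partial_z-J(2N+J-1)+2\chi\big]\Pi_N-\frac{2\chi}{N-1}(N-1+z\partial_z)\Pi_{N-1}=0. \tag{B.3}
$$

For each $\ell$, abbreviate $c=\nu+\ell$ and $\delta=J-\ell$, so that $A=\epsilon+c+\delta-1$. Define

$$
\mathcal Au=2\chi\,[u(n)-u(n-1)]-\delta(2n+2c+\delta-1)\,u(n),
$$

$$
E=(2c-1)\big[\delta(2c+\delta-1)+2\epsilon A\big].
$$

We use the Gegenbauer equation together with

$$
zC_\ell'=\ell C_\ell+C_{\ell-1}',\qquad 2(\ell+\lambda)C_\ell=C_{\ell+1}'-C_{\ell-1}'.
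$$

The term $\ell$ of (B.1) then contributes to (B.3)

$$
(N)_\ell\,(\mathcal Au_\ell)\,C_{\ell+1}'-(N)_{\ell-1}\big[(n-c)\,\mathcal Au_\ell-Eu_\ell\big]C_{\ell-1}'. \tag{B.4}
$$

With $\psi_j=(n-\epsilon-j)\varphi_j$, we have

$$
\mathcal A\varphi_j=-2j(2\epsilon+2j-1)(B-j+1)\,\psi_{j-1}-(\delta-2j)\big[(2A+1-\delta)\varphi_j+2\psi_j\big].
$$

Equation (B.2) gives

$$
\frac{U_{r,j+1}}{U_{r,j}}=\frac{(\delta-2j)(\delta-2j-1)}{2(j+1)(2\epsilon+2j+1)(B-j)(\epsilon+c+j)}.
$$

Combining the last two equations,

$$
\mathcal Au_\ell=(n+c)\,v_\ell,\qquad v_\ell=-(2A+1-\delta)\sum_j\frac{\delta-2j}{\epsilon+c+j}\,U_{r,j}\,\varphi_j .
$$

Note that $v_J=0$, and that $C_{\ell-1}'=0$ for $\ell=0,1$. The sum of (B.4) over $\ell$ therefore telescopes to zero, provided that for $\ell\ge2$

$$
v_{\ell-2}=(n^2-c^2)\,v_\ell-Eu_\ell .
$$

To check this, use $n^2\varphi_j=\varphi_{j+1}+(\epsilon+j)^2\varphi_j$ and compare coefficients of $\varphi_j$ for $0\le j\le r$. After multiplying by $-(\delta-2j+1)/U_{r,j}$, the condition is

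$$
\begin{aligned}
&(2\epsilon+\delta)(2c+\delta-1)(\delta+1)(\epsilon+c+j-1)-E\,(\delta-2j+1)\\
&\quad=(2\epsilon+2c+\delta-1)\big[2j(2\epsilon+2j-1)(c+\delta-j)+(\epsilon+j-c)(\delta-2j)(\delta-2j+1)\big].
\end{aligned}
$$

The $j^3$ and $j^2$ terms cancel in the bracket, so both sides are linear in $j$. They agree at $j=0$ and at $j=(\delta+1)/2$. This proves (B.1).

### B.2 From Hahn to Gegenbauer Polynomials

Let $x=t+N/2$, and let $T$ shift $x$ by one. Consider

$$
\mathcal H=\Big(x^2-\frac{N(N-2\nu)}4\Big)(T+T^{-1}-2)+\nu x\,(T-T^{-1}).
$$

It satisfies

$$
\mathcal H(-t)_q=q(q+2\lambda)(-t)_q-q(N+q-1)(\nu+q-1)(-t)_{q-1}.
$$

Hence $\mathcal H\mathsf B_N=\mathsf B_N\mathcal D_z$, where $\mathcal D_z=(z^2-1)\partial_z^2+2\nu z\partial_z$ is the Gegenbauer operator. So $\mathsf B_NC_\ell$ is an eigenfunction of $\mathcal H$ with eigenvalue $e_\ell=\ell(\ell+2\lambda)$.

Now put $\zeta=2x/\bar N$ and expand the shifts in Taylor series:

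$$
\mathcal H=\sum_{k\ge1}\frac{2\,(2/\bar N)^{2k-2}}{(2k)!}\Big[\mathcal D_\zeta\,\partial_\zeta^{2k-2}+2\nu(k-1)\,\zeta\,\partial_\zeta^{2k-1}+\Big(1-\frac{N(N-2\nu)}{\bar N^2}\Big)\partial_\zeta^{2k}\Big].
$$

The operators $\zeta$, $\partial_\zeta$ and $\mathcal D_\zeta$ all have nonnegative matrix elements in the basis $P_j(\zeta)$. If $\bar N^2\ge N(N-2\nu)$, it follows that $\mathcal H=\mathcal D_\zeta+\mathcal E$, where $\mathcal E$ has nonnegative matrix elements and lowers the degree by positive even amounts.

Write $\mathsf B_NC_\ell=\sum_{j\le\ell}a_jP_j(\zeta)$, with $a_\ell>0$. The eigenvalue equation reads

$$
(e_\ell-e_j)\,a_j=\sum_{i>j}\mathcal E_{ji}\,a_i .
$$

Since $e_\ell>e_j$ for $j<\ell$, downward induction gives $a_j\ge0$, with $a_j=0$ when $\ell-j$ is odd. Together with (B.1), this proves (3.5). ∎
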